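\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the Phase Transition of the Frog Model with Finite Lifetime on Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the frog model in which every vertex of a graph carries a Poisson number of sleeping particles with mean $\lambda$, and an activated particle walks for time $t$. We prove that on every quasi-transitive graph of superlinear growth, and for every $\lambda>0$, the process survives with positive probability when $t$ is large. Angel, de la Riva, Hermon and Shi had proved this for non-amenable graphs and for graphs of polynomial growth, leaving open all amenable graphs of intermediate or exponential growth. We also prove that, for large $t$, the probability that the activated set is finite and has at least $N$ vertices is exponentially small in the isoperimetric profile at $N$. Both results extend to arbitrary i.i.d.\ numbers of particles and to all bounded degree graphs of isoperimetric dimension at least eight.
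\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The frog model goes back to Telcs and Wormald \cite{TW}. Sleeping particles, called frogs, are placed on the vertices of a graph, and the frogs at one vertex are woken up. Active frogs perform independent simple random walks and wake up all frogs at the vertices they visit. If frogs live forever, then on $\mathbb{Z}^d$ the visited set obeys a shape theorem \cite{AMP1}. If their lifetimes are finite, the process may die out. Alves, Machado and Popov \cite{AMP2} showed that with geometric lifetimes of large mean it survives with positive probability on $\mathbb{Z}^d$, $d\ge2$, and on regular trees of degree at least three.

Angel, de la Riva, Hermon and Shi \cite{ADHS} studied the model with Poisson$(\lambda)$ frogs per vertex and lifetime $t$ on general graphs. They proved that its phase transition is sharp on transitive graphs. They also proved that the critical lifetime $t_c(\lambda)$ is finite on non-amenable graphs of bounded degree and on quasi-transitive graphs of superlinear polynomial growth. This leaves the amenable graphs of superpolynomial growth, for instance the Cayley graphs of the lamplighter group and of the Grigorchuk group. To our knowledge, it has remained open whether $t_c(\lambda)<\infty$ for all $\lambda>0$ on this class. The corresponding question for Bernoulli percolation is the conjecture of Benjamini and Schramm \cite{BS} that $p_c<1$ on quasi-transitive graphs of superlinear growth. It was proved by Duminil-Copin, Goswami, Raoufi, Severo and Yadin \cite{DGRSY}. Easo, Severo and Tassion \cite{EST} then showed that on such graphs a vertex is surrounded by at most $K^n$ minimal cutsets of size $n$.

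Here we show that $t_c(\lambda)<\infty$ for every $\lambda>0$ on every quasi-transitive graph of superlinear growth. One argument covers polynomial, intermediate and exponential growth, and it also bounds the size of a finite activated set.

The result does not follow by comparison with Bernoulli percolation. However large $t$ is, a vertex carries no frog with probability $e^{-\lambda}$. A direct Peierls argument therefore gains only a factor $e^{-\lambda}$ per boundary vertex, which loses against $K$ when $\lambda$ is small. On $\mathbb{Z}^d$ one overcomes this by passing to boxes of side $\sqrt t$, and on non-amenable graphs one uses that every finite set is easy to leave. Neither is possible on a general transitive graph.

Our argument resembles in outline the scheme that Cai, Han, Ye and Zhang \cite{CHYZ} used for finitary random interlacements (FRI) on $\mathbb{Z}^d$. FRI, introduced by Bowen \cite{Bowen}, is built from the same Poisson system of finite trajectories as the frog model with geometric lifetimes, but its connections are undirected. The scheme of \cite{CHYZ} has three steps. First, one singles out a sub-cluster with good geometry. Second, one shows that the rest of a large cluster contains many trajectories that are long enough to be useful. Third, one decomposes the bad event into sub-events whose number is beaten by their probability once the trajectories are long.

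Our proof takes the following form. The good sub-cluster of a finite activated set $A$ is its \emph{core}, a subset with small boundary compared to its volume. We fill in some holes of the core and obtain a set $U$. Next we prove that the expected number of trajectories which escape from $A$ and find many new vertices outside $U$ is at least a fixed multiple of $|A\setminus U|+R|\partial U|$, where $R$ grows with the lifetime. The new vertices would have to belong to $A\setminus U$, which is too small to hold them. So $A$ can be finite only through a large deviation. Finally we decompose this event according to a short code for $U$, which is read while $A$ is explored. The factor $R$ pays for the number of codes.

\begin{remark}
The tools of \cite{CHYZ}, namely good boxes and the tree decomposition of \cite{RS}, rely on the geometry of $\mathbb{Z}^d$. Our decomposition rests instead on the cutset bound of \cite{EST}. The variational definition of the core is that of the isolated cores used by Vir\'ag \cite{Virag} to study anchored expansion. When the core is empty, our argument is essentially a comparison with a branching process, which is also the mechanism in the non-amenable case.
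\end{remark}

Section \ref{results} defines the models and states the results, and Section \ref{notations} collects notation and known facts. The core and the set $U$ are constructed in Section \ref{core}. Section \ref{escape} contains the escape estimate and Section \ref{decomposition} the decomposition. Survival is deduced in Section \ref{survival}.

\section{Main results}\label{results}

Throughout, $G=(V,E)$ is an infinite connected simple graph with degrees at most $\Delta$, and $o$ is a fixed vertex. We write $\partial D$ for the set of edges with exactly one endpoint in $D\subset V$, and $B_x(r)$ for the ball of radius $r$ around $x$. The graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits on $V$. It has \emph{superlinear growth} if $\limsup_{r\to\infty}|B_o(r)|/r=\infty$. We say that $G$ satisfies $(\mathrm{I}_d)$ if there is $c_0>0$ such that
\[
|\partial D|\ge c_0|D|^{1-1/d}\qquad\text{for all finite }D\subset V.
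\]
We call $G$ \emph{admissible} if it is quasi-transitive with superlinear growth, or if it satisfies $(\mathrm{I}_8)$. The isoperimetric profile of $G$ is
\[
\Phi(N)=\min\{|\partial D|:N\le|D|<\infty\}.
\]

Given sets $\cR_x\ni x$, $x\in V$, the \emph{activated set} $A$ is the smallest set that contains $o$ and satisfies $\cR_x\subset A$ for all $x\in A$.

\begin{definition}\label{def1}
Let $\lambda,t>0$. From each $x\in V$ start an independent Poisson$(\lambda)$ number of independent continuous-time simple random walks with jump rate one. Let $\cR_x$ consist of $x$ and all vertices that these walks visit up to time $t$. This is the \emph{frog model} with parameters $(\lambda,t)$. We set $\theta(\lambda,t)=\PP(|A|=\infty)$ and
\[
t_c(\lambda)=\inf\{t:\theta(\lambda,t)>0\},\qquad \lambda_c(t)=\inf\{\lambda:\theta(\lambda,t)>0\}.
\]
\end{definition}

\begin{theorem}\label{thm1}
Let $G$ be admissible. Then for all $\lambda,t>0$,
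\[
1/\lambda\le t_c(\lambda)<\infty\qquad\text{and}\qquad 1/t\le\lambda_c(t)<\infty.
\]
Moreover, $\lim_{t\to\infty}\theta(\lambda,t)=1-e^{-\lambda}$, and $\lambda_c(t)\le8t^{-1/10}$ for all large $t$.
\end{theorem}

The main assertion is $t_c(\lambda)<\infty$. The two lower bounds are elementary, and $\lambda_c(t)<\infty$ is a quick consequence of \cite{DGRSY,EST}. We derive Theorem \ref{thm1} from a result about a wider class of models.

\begin{definition}\label{def2}
Let $p\in(0,1]$ and $T\in\mathbb{N}$. A \emph{$(p,T)$-model} is an independent family of triples $(\cR_x,\xi_x,\gamma_x)$, $x\in V$, with the following properties.
\begin{enumerate}
\item $\gamma_x$ is the range of a $T$-step simple random walk from $x$, and $\xi_x$ is a Bernoulli$(p)$ variable independent of $\gamma_x$.
\item $\cR_x$ is a finite connected set containing $x$, and $\gamma_x\subset\cR_x$ whenever $\xi_x=1$.
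\end{enumerate}
\end{definition}

\begin{theorem}\label{thm2}
Let $G$ be admissible. There exist $T_0,C,c>0$, depending only on $G$, such that every $(p,T)$-model with $T\ge T_0$ and $p\ge T^{-1/10}$ satisfies
\begin{equation}\label{tail}
\PP(N\le|A|<\infty)\le Cp^{-2}e^{-cp\Phi(N)}\qquad\text{for all }N\ge1,
\end{equation}
and
\begin{equation}\label{surv}
\PP(|A|=\infty)\ge p\,(1-T^{-1/3}).
\end{equation}
\end{theorem}

In particular, \eqref{tail} holds for the frog model with any fixed $\lambda$ and large $t$; see Section \ref{survival}. Theorem \ref{thm2} also applies to the model of \cite{AMP2}.

\begin{corollary}\label{cor}
Let $G$ be admissible. Place i.i.d.\ finite numbers $\eta_x$ of frogs on the vertices, with $\PP(\eta_o\ge1)>0$. Suppose that active frogs move in discrete time and die before each step with probability $1-\rho$. Then $\PP(|A|=\infty)>0$ for all $\rho<1$ close enough to $1$.
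\end{corollary}

\subsection{Open problems}
\begin{enumerate}
\item Theorem \ref{thm1} places $\lambda_c(t)$ between $1/t$ and $8t^{-1/10}$, and we have not optimized the exponent. Is $\lambda_c(t)$ of order $1/t$ on every transient transitive graph?
\item Bowen \cite{Bowen} asked whether FRI on an amenable group has infinite clusters when the trajectories are long. This was proved for $\mathbb{Z}^d$ in \cite{PYZ}. In FRI the number of trajectories per vertex is inversely proportional to their mean length, which is outside the range of Theorem \ref{thm2}. Can our decomposition be made economical enough to reach that case?
\end{enumerate}

\section{Notations and some useful facts}\label{notations}

From now on $G$ is admissible.

\textbf{Constants}: The letters $c,C$ denote positive constants that depend only on $G$ and may change from line to line. The constants $c_0,C_1,K,K_1$ also depend only on $G$, and keep their values. The phrase ``for large $T$'' means for all $T$ above a threshold that depends only on $G$.

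\textbf{Random walks}: Under $P_x$, with expectation $E_x$, $(S_j)_{j\ge0}$ is a discrete-time simple random walk from $x$. Its transition operator is $\sP$, and it is reversible with respect to the degree $\deg(\cdot)$. We write $\tau_D=\min\{j\ge0:S_j\notin D\}$. For a function $f$ on $V$ and an edge $e=\{x,y\}$, put $|\nabla f(e)|=|f(x)-f(y)|$.

\textbf{Solid sets and holes}: Let $H$ be a finite nonempty connected set. A \emph{hole} of $H$ is a finite connected component of $V\setminus H$, and $H$ is \emph{solid} if it has no holes. Let $\bar H$ be the union of $H$ and its holes. Then $\bar H$ is solid. Each hole of $H$ is solid too, because its complement is connected and infinite.

A \emph{cutset} around $x$ is a set of edges whose removal leaves $x$ in a finite component. If $D$ is solid and $x\in D$, then $\partial D$ is an inclusion-minimal cutset around $x$, and $D$ is the component of $x$ after $\partial D$ is removed.

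\textbf{Known results}: We use the following theorems.
\begin{enumerate}
\item[(F1)] (\cite{Gromov,Trofimov}; see \cite[Section 5]{Woess}) On a quasi-transitive graph, either $|B_x(r)|$ is comparable to $r^k$ for some integer $k$, or $|B_x(r)|/r^k\to\infty$ for every $k$.
\item[(F2)] (\cite{CSC,SC}) A quasi-transitive graph with $|B_x(r)|\ge cr^d$ for all $x$ and $r$ satisfies $(\mathrm{I}_d)$.
\item[(F3)] (\cite{Varopoulos}; see \cite[Section 14]{Woess}) On a bounded degree graph satisfying $(\mathrm{I}_d)$, we have $P_x(S_j=y)\le C(j+1)^{-d/2}$ for all $x,y,j$.
\item[(F4)] (\cite{DGRSY}) Bernoulli bond percolation has $p_c<1$ on every quasi-transitive graph of superlinear growth.
\item[(F5)] (\cite{EST}) Assume that for Bernoulli bond percolation with some parameter less than one, the probability that $x$ lies in an infinite cluster is bounded below uniformly in $x$. Alternatively, assume that $\inf_x\deg(x)P_x(S_j\ne x\text{ for all }j\ge1)>0$. In either case there is $K\ge1$ such that, for all $x$ and $n$, at most $K^n$ minimal cutsets around $x$ have size $n$.
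\end{enumerate}

By (F1) and (F2), at least one of the following two cases holds, and we fix one:
\begin{equation}\label{cases}
d=8\text{ and $G$ satisfies }(\mathrm{I}_8);\qquad d=2,\text{ $G$ satisfies }(\mathrm{I}_2)\text{ and }\sup_x|B_x(r)|\le C(r+1)^C.
\end{equation}
If $G$ is quasi-transitive of superlinear growth, the first assumption of (F5) holds by (F4). If $G$ satisfies $(\mathrm{I}_8)$, then its Green function is bounded by (F3), so the second assumption holds. Hence for all $x$ and $n$,
\begin{equation}\label{cutsets}
\#\{D\ni x:D\text{ is solid},\ |\partial D|=n\}\le K^n.
\end{equation}

\textbf{Scales}: For $T\ge3$ we set
\begin{equation}\label{scales}
R=T^{3/20},\qquad s=T^{19/20},\qquad b=\max_x|B_x(T)|,\qquad v=\lceil\log b\rceil.
\end{equation}
Then $T\le b\le e^v$. Always $v\le CT$, and $v\le C\log T$ in the second case of \eqref{cases}. Let $\beta=s/(s+1)$, and let $\zeta$ be a random variable, independent of the walk, with $P_x(\zeta\ge j)=\beta^j$ for $j\ge0$. Since $d\ge2$, (F3) gives $C_1\ge1$ such that $g=C_1\log T$ satisfies
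\begin{equation}\label{green}
\sum_{j=0}^TP_x(S_j=x)\le g\qquad\text{and}\qquad\sum_{j\ge0}\beta^jP_x(S_j=x)\le g\qquad\text{for all }x.
\end{equation}

The number $v$ is the entropy needed to name a vertex within reach of one trajectory. The next lemma compares it with sizes of boundaries.

\begin{lemma}\label{sizes}
The following hold for large $T$.
\begin{enumerate}
\item If $H$ is finite and nonempty with $R|\partial H|\le|H|$, then $|\partial D|\ge v$ for every finite $D\supset H$.
\item If $D$ is finite and $|\partial D|<v$, then $E_x\tau_D\le T^{3/10}$ for all $x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By $(\mathrm{I}_d)$ we have $|H|\ge(c_0R)^d$, and hence $|\partial D|\ge c_0^dR^{d-1}$. This equals $cT^{21/20}$ if $d=8$ and $cT^{3/20}$ if $d=2$. In both cases it exceeds $v$ for large $T$.

(2) By (F3), $P_x(\tau_D>j)\le C|D|j^{-d/2}$, which is at most $1/2$ for some $j\le C|D|^{2/d}$. The Markov property and $(\mathrm{I}_d)$ now give
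\[
E_x\tau_D\le C|D|^{2/d}\le Cv^{2/(d-1)}.
\]
This is at most $CT^{2/7}$ if $d=8$, and at most $C\log^2T$ if $d=2$.
\end{proof}

In Sections \ref{core}--\ref{decomposition} we always assume that $T$ is large.

\section{A sub-cluster with good isoperimetry}\label{core}

This section is deterministic. We first introduce a family of sets, called blocks, whose number is exponential in the boundary size at a rate independent of $T$. We then attach a union of blocks to every finite set $A$.

\subsection{Blocks}

A solid set $D$ is \emph{large} if $|\partial D|\ge v$, and \emph{small} otherwise. A set is \emph{close} to an edge if it contains a vertex within distance $T$ of an endpoint of that edge.

\begin{definition}
A \emph{block} is a set of the form $Q=D_0\setminus(D_1\cup\dots\cup D_k)$, $k\ge0$, where
\begin{enumerate}
\item $D_0,\dots,D_k$ are large solid sets and $|\partial Q|=\sum_{i=0}^k|\partial D_i|$;
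\item each $D_i$ with $i\ge1$ is close to an edge of $\partial D_j$ for some $j<i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{countblocks}
Let $K_1=16eK$. For all $x$ and $n$, at most $K_1^n$ blocks $Q$ with $|\partial Q|=n$ meet $B_x(T)$.
\end{lemma}

\begin{proof}
Fix an ordering of $E$. Given such a block and a representation of it, form a list of edges as follows. Start with the edges of $\partial D_0$, in the fixed order, and read the list from the left. On reading an edge, append in turn the ordered boundaries of all those $D_i$ that are close to it and have not been used yet. By condition (2), every $D_i$ is eventually used, so the final list has length $n$. Renumber $D_1,\dots,D_k$ in order of use, and let $j_i$ be the position of the edge being read when $\partial D_i$ was appended. Then $1\le j_1\le\dots\le j_k\le n$, and $k+1\le n/v$.

We can reconstruct $D_0,\dots,D_k$ one after another from the following data.
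\begin{itemize}
\item The sequence $(j_i)$. There are at most $\binom{2n}{n}\le4^n$ choices.
\item The sizes $|\partial D_i|$, which sum to $n$. There are at most $2^n$ choices.
\item A vertex of $D_0$ in $B_x(T)$ and, for $i\ge1$, a vertex of $D_i$ within distance $T$ of an endpoint of the $j_i$-th edge. There are at most $(2e^v)^{k+1}\le(2e)^n$ choices.
\item Each $D_i$, given this vertex and $|\partial D_i|$. By \eqref{cutsets} there are at most $K^n$ choices in total.
\end{itemize}
The product of these bounds is $K_1^n$.
\end{proof}

\subsection{The core and its hull}

Let $A$ be a finite nonempty set. Its \emph{core} $W$ is a minimizer of
\[
R|\partial W|-|W|
\]
over all $W\subset A$, with ties broken by a fixed rule. The core may be empty. Let $H$ be a connected component of $W$. Removing $H$ from $W$ cannot decrease the functional, so $R|\partial H|\le|H|$. By Lemma \ref{sizes}(1), $\bar H$ is large.

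We cannot afford to record all holes of $H$. On the other hand, a large hole near the outer boundary could absorb many trajectories, so it cannot be ignored. We therefore \emph{open} some holes by the following rule. As long as there is an unopened large hole of $H$ that is close to an edge of $\partial\bar H$, or to a boundary edge of an opened hole of $H$, open it. Let $H^+$ be $\bar H$ with the opened holes removed. Then $\partial H^+$ is the disjoint union of $\partial\bar H$ and the boundaries of the opened holes. Thus $H^+$ is a block, and every edge of $\partial H^+$ has its inner endpoint in $H$.

Define the \emph{hull} $U$ and the sets $Z$ and $X$ by
\begin{equation}\label{UZX}
U=\bigcup_HH^+,\qquad Z=A\setminus U,\qquad X=V\setminus(A\cup U),
\end{equation}
where $H$ runs over the components of $W$. Then $V$ is the disjoint union of $W$, $U\setminus W$, $Z$ and $X$.

\begin{lemma}\label{hull}
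The hull has the following properties.
\begin{enumerate}
\item $U$ is a union of disjoint blocks $Q_1,\dots,Q_m$, $m\ge0$. Each of them meets $A$, and no edge joins two of them.
\item Every edge of $\partial U$ has its inner endpoint in $W$. Hence $\partial U\subset\partial W$, and every edge of $\partial X$ has an endpoint in $A$.
\item There is a family $\mathcal{D}$ of disjoint subsets of $U$, each a small hole of a component of $W$, such that every vertex of $U\setminus W$ either lies in a member of $\mathcal{D}$ or has distance greater than $T$ from $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\ne H'$ be components of $W$. Suppose first that $H'$ lies in a hole $D$ of $H$. Since $V\setminus D$ is connected, infinite and disjoint from $H'$, we have $\bar H'\subset D$. So $(H')^+$ is disjoint from $H^+$ if $D$ is opened, and is contained in $H^+$ otherwise. The case where $H$ lies in a hole of $H'$ is symmetric.

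Suppose next that neither set lies in a hole of the other. Then $\bar H$ is connected, avoids $H'$ and contains $H$, so it lies in an infinite component of $V\setminus H'$. Hence $\bar H\cap\bar H'=\emptyset$.

Thus the sets $H^+$ are pairwise nested or disjoint. Let $Q_i=H_i^+$, $1\le i\le m$, be the maximal ones. An edge between $Q_i$ and $Q_j$, $i\ne j$, would join $H_i$ to $H_j$, which is impossible. This proves (1) and (2).

For (3), let $\mathcal{D}$ be the family of small holes of $H_1,\dots,H_m$. Any vertex of $U\setminus W$ that is not covered by $\mathcal{D}$ lies in an unopened large hole $D$ of some $H_i$. A path of length at most $T$ from $D$ to $X$ would use an edge of $\partial Q_i$. Then $D$ would be close to this edge and would have been opened.
\end{proof}

The minimality of the core enters the rest of the proof through the next inequality.

\begin{lemma}\label{compare}
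For every $Y\subset V$,
\[
|Z|+R|\partial U|\le|A\cap Y|+R|\partial Y|+R\Delta|X\setminus Y|.
\]
\end{lemma}

\begin{proof}
Let $W'=(W\cup Z)\setminus Y$. Then $W'\subset A$ and $|W'|\ge|W|+|Z|-|A\cap Y|$. Consider an edge $\{x,y\}$ with $x\in W'$ and $y\notin W'$. If $y\in Y$, the edge belongs to $\partial Y$. Otherwise $y\in X\setminus Y$ or $y\in U\setminus W$. At most $\Delta|X\setminus Y|$ edges are of the first kind. An edge of the second kind is not in $\partial U$, by Lemma \ref{hull}(2). So $x\in U$, hence $x\in W$, and the edge belongs to $\partial W\setminus\partial U$. Therefore
\[
|\partial W'|\le|\partial Y|+\Delta|X\setminus Y|+|\partial W|-|\partial U|.
\]
Insert both bounds into $R|\partial W|-|W|\le R|\partial W'|-|W'|$.
\end{proof}

\section{Escaping from the activated set}\label{escape}

Let $A$ be a finite nonempty set, with $U,Z,X$ as in \eqref{UZX}. For an integer $M\ge1$, define
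\begin{equation}\label{defu}
u(x)=\frac1M\,E_x\big[\min\{M,\ |\{S_0,\dots,S_T\}\cap X|\}\big].
\end{equation}

\begin{proposition}\label{escapeprop}
For large $T$, every finite nonempty $A$ and every integer $1\le M\le T^{1/5}$,
\[
\sum_{x\in A}u(x)\ge\frac1{36}\big(|Z|+R|\partial U|\big).
\]
\end{proposition}

We shall apply Lemma \ref{compare} to a level set of a function $f$ that is comparable to $u$ on average and solves a simple equation. Put $\sigma=1/(gM)\le1$. For large $T$,
\begin{equation}\label{ssigma}
s\sigma\ge\sqrt s\ge2.
\end{equation}
Let $L=\#\{0\le j\le\zeta:S_j\in X\}$, and set
\[
f(x)=1-E_x\big[(1-\sigma)^L\big],\qquad F=\sum_{x\in A}f(x),\qquad\bar F=\sum_{x\notin X}f(x).
\]
Both sums are finite, since $V\setminus X=A\cup U$ is finite. Conditioning on the first step gives $1-f=(1-\sigma\one_X)(1-\beta\sP f)$, that is,
\begin{equation}\label{eqf}
f=\beta\sP f+\sigma\one_X(1-\beta\sP f).
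\end{equation}
In particular $f\ge\beta\sP f$, with equality outside $X$, and $f\ge\sigma$ on $X$. As $\beta\ge1/2$, we get
\begin{equation}\label{harnack}
f(y)\ge\frac{f(x)}{2\Delta}\qquad\text{whenever $x$ and $y$ are adjacent}.
\end{equation}

We first show that walks of more than $T$ steps are negligible.

\begin{lemma}\label{long}
For large $T$, $\ \Theta:=\sum_{x\notin X}P_x(\zeta>T,\ L\ge1)\le F/4$.
\end{lemma}

\begin{proof}
A walk that starts outside $X$ and has $L\ge1$ crosses $\partial X$ in one of its first $\zeta$ steps. The measure $\deg(\cdot)$ is stationary, so $\sum_x\deg(x)P_x(\{S_{j-1},S_j\}\in\partial X)=2|\partial X|$ for every $j\ge1$. Hence
\[
\Theta\le2|\partial X|\,E_o[\zeta\one_{\zeta>T}]=2|\partial X|\,\beta^{T+1}(T+1+s)\le CT e^{-T^{1/20}/2}\,|\partial X|.
\]
By Lemma \ref{hull}(2) and \eqref{harnack}, each edge of $\partial X$ has an endpoint $y\in A$ with $f(y)\ge\sigma/(2\Delta)$. So $|\partial X|\le2\Delta^2F/\sigma$. Since $1/\sigma\le T$ by \eqref{ssigma}, the lemma follows.
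\end{proof}

The filled holes contribute to $\bar F$, although they need not be activated. The next lemma bounds this contribution.

\begin{lemma}\label{holes}
For large $T$, $\ \bar F\le CT^{3/10}F$.
\end{lemma}

\begin{proof}
We have $\bar F\le F+\sum_{y\in U\setminus W}f(y)$, and we use Lemma \ref{hull}(3). If $y$ has distance greater than $T$ from $X$, then $f(y)\le P_y(\zeta>T,\ L\ge1)$. Such vertices contribute at most $\Theta\le F/4$.

Now let $D\in\mathcal{D}$. On $D$ we have $f\le\sP f$, so $f(y)\le E_yf(S_{\tau_D})$ for $y\in D$. Let $G_D(y,z)$ be the expected number of visits to $z$ before $\tau_D$ under $P_y$. By reversibility, $\sum_{y\in D}\deg(y)G_D(y,z)=\deg(z)E_z\tau_D$. Decomposing according to the last step before $\tau_D$, and then using Lemma \ref{sizes}(2), we obtain
\[
\sum_{y\in D}f(y)\le\sum_{(z,a)}f(a)\sum_{y\in D}\frac{\deg(y)G_D(y,z)}{\deg(z)}=\sum_{(z,a)}f(a)\,E_z\tau_D\le T^{3/10}\sum_{(z,a)}f(a).
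\]
Here $(z,a)$ runs over adjacent pairs with $z\in D$ and $a\notin D$. Every such $a$ lies in $W\subset A$. Since the members of $\mathcal{D}$ are disjoint, each $a$ occurs in at most $\Delta$ pairs altogether. So $\mathcal{D}$ contributes at most $\Delta T^{3/10}F$.
\end{proof}

\begin{lemma}\label{level}
There is a set $Y\subset V$ with $|A\cap Y|\le8F$ and $|\partial Y|+|X\setminus Y|\le C\bar F/\sqrt s$.
\end{lemma}

\begin{proof}
Let $w=\max\{\frac12-f,0\}$. As the distance from $x$ to the finite set $V\setminus X$ tends to infinity,
\[
1-f(x)\longrightarrow E_o\big[(1-\sigma)^{\zeta+1}\big]=\frac{1-\sigma}{1+s\sigma}<\frac12.
\]
Thus $w$ has finite support. By \eqref{eqf} and $\beta\sP f\le f$,
\begin{equation}\label{ineqf}
s(f-\sP f)+f=(s+1)(f-\beta\sP f)\ge s\sigma\one_X(1-f).
\end{equation}
Since $w$ is a non-increasing $1$-Lipschitz function of $f$,
\[
\sum_x\deg(x)w(x)(f-\sP f)(x)=\sum_{\{x,y\}\in E}(w(x)-w(y))(f(x)-f(y))\le-\sum_{e\in E}|\nabla w(e)|^2.
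\]
Multiply \eqref{ineqf} by $\deg(x)w(x)$ and sum over $x$. On the support of $w$ we have $f\le1/2$ and $w\le1/2$. Hence
\[
s\sum_{e\in E}|\nabla w(e)|^2+\frac{s\sigma}2\sum_{x\in X}\deg(x)w(x)\le\frac12\sum_{x\in X}\deg(x)w(x)+\frac\Delta2\bar F.
\]
With \eqref{ssigma}, this yields
\begin{equation}\label{energy}
\sum_{e\in E}|\nabla w(e)|^2\le\frac{\Delta\bar F}{2s},\qquad|X\cap\{f<1/4\}|\le4\sum_{x\in X}w(x)\le\frac{8\Delta\bar F}{\sqrt s}.
\end{equation}

For $r\in[1/8,1/4]$ let $Y_r=\{f\ge r\}$. Clearly $|A\cap Y_r|\le8F$, and \eqref{energy} gives $|X\setminus Y_r|\le8\Delta\bar F/\sqrt s$. It remains to find $r$ for which $\partial Y_r$ is small.

Let $\mathcal{E}$ be the set of edges $\{x,y\}$ with $f(x)\ge1/8$ and $f(y)<1/4$. It contains every $\partial Y_r$. By \eqref{energy}, at most $C\bar F$ of these edges have $y\in X$. By \eqref{harnack} we always have $f(y)\ge1/(16\Delta)$, so at most $16\Delta^2\bar F$ of them have $y\notin X$. Thus $|\mathcal{E}|\le C\bar F$. For each edge $e$, the set of $r\in[1/8,1/4]$ with $e\in\partial Y_r$ has length at most $|\nabla w(e)|$. By the Cauchy--Schwarz inequality and \eqref{energy},
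\[
\int_{1/8}^{1/4}|\partial Y_r|\,dr\le\sum_{e\in\mathcal{E}}|\nabla w(e)|\le\Big(|\mathcal{E}|\,\frac{\Delta\bar F}{2s}\Big)^{1/2}\le\frac{C\bar F}{\sqrt s}.
\]
So some $Y_r$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{escapeprop}]
By Lemmas \ref{compare}, \ref{holes} and \ref{level}, for large $T$,
\begin{equation}\label{nineF}
|Z|+R|\partial U|\le8F+\frac{CRT^{3/10}}{\sqrt s}F=(8+CT^{-1/40})F\le9F.
\end{equation}
It remains to compare $f$ with $u$. Let $I=|\{S_0,\dots,S_\zeta\}\cap X|$. Let $L'$ be the number of visits, up to time $\zeta$, to the first $M$ distinct vertices of $X$ that the walk meets. Apply the strong Markov property at the first visits to these vertices. Since $\zeta$ is memoryless, \eqref{green} gives $E_xL'\le g\,E_x\min\{M,I\}$. Moreover $L=L'$ when $I\le M$, so
\[
1-(1-\sigma)^L\le\sigma L'+\one_{I>M}.
\]
As $\sigma g=1/M$, it follows that
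\[
f(x)\le\frac2M\,E_x\min\{M,I\}\le2u(x)+2P_x(\zeta>T,\ L\ge1).
\]
Summing over $x\in A$ and using Lemma \ref{long}, we find $F\le2\sum_{x\in A}u(x)+F/2$. Hence $F\le4\sum_{x\in A}u(x)$, and \eqref{nineF} completes the proof.
\end{proof}

\section{A finite activated set is small}\label{decomposition}

In this section we prove \eqref{tail}. Fix a $(p,T)$-model with $p\ge T^{-1/10}$, and put $M=\lceil144/p\rceil$. Then $M\le T^{1/5}$ for large $T$. On the event that the activated set $A$ is finite, let $U,Z,X$ and $u$ be given by \eqref{UZX} and \eqref{defu}.

\begin{proposition}\label{zn}
For large $T$ and all integers $z,n\ge0$,
\[
\PP\big(|A|<\infty,\ |Z|=z,\ |\partial U|=n\big)\le e^{-p(z+n)/288}.
\]
\end{proposition}

We cannot simply sum over all possible hulls. Their blocks may be far apart, and a union bound over the positions of the blocks could cost a factor $e^{Cz}$. Instead we specify each block relative to the first vertex from which the exploration of $A$ can reach it.

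\subsection{The exploration}

Fix an enumeration of $V$. Put $A_0=\{o\}$ and $x_1=o$. At step $k\ge1$ we reveal the triple at $x_k$ and set $A_k=A_{k-1}\cup\cR_{x_k}$. If $A_k=\{x_1,\dots,x_k\}$, we stop. Otherwise $x_{k+1}$ is the first vertex of $A_k\setminus\{x_1,\dots,x_k\}$ that is adjacent to $\{x_1,\dots,x_k\}$. Such a vertex exists because $A_k$ is connected. If $A$ is finite, the exploration stops after $|A|$ steps, having listed every vertex of $A$ once.

Let $\cF_k$ be generated by the first $k$ steps. The vertex $x_k$ is $\cF_{k-1}$-measurable. Given $\cF_{k-1}$, the triple at $x_k$ has its original law.

\subsection{Codes}

For every $x$ and $n$, fix an injective labelling by $\{1,\dots,\lfloor K_1^n\rfloor\}$ of the blocks $Q$ that meet $B_x(T)$ and have $|\partial Q|=n$. This is possible by Lemma \ref{countblocks}. Let $Q(x,n,\ell)$ be the block with label $\ell$, or the empty set if this label is not used.

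A \emph{code} is a finite, possibly empty, sequence $\kappa=(j_i,n_i,\ell_i)_{1\le i\le m}$ of integer triples with
\[
1\le j_1\le\dots\le j_m,\qquad n_i\ge v,\qquad1\le\ell_i\le K_1^{n_i}.
\]
Its \emph{weight} is $\sum_in_i$. Along the exploration, a code produces sets $U_0\subset U_1\subset\cdots$ as follows. Put $U_0=\emptyset$. Call step $k$ \emph{exposed} if $B_{x_k}(T)\not\subset U_{k-1}$. If step $k$ is not exposed, put $U_k=U_{k-1}$. If it is the $j$-th exposed step, put
\[
U_k=U_{k-1}\cup\bigcup_{i:\,j_i=j}Q(x_k,n_i,\ell_i).
\]
For a fixed code, $U_k$ is $\cF_{k-1}$-measurable. We say that $\kappa$ is \emph{correct} if $A$ is finite and
\begin{equation}\label{correct}
U_k\cap B_{x_k}(T)=U\cap B_{x_k}(T)\qquad\text{for all }1\le k\le|A|.
\end{equation}
Let $\mathcal{K}(z,n)$ be the set of codes of weight $n$ in which every $j_i$ is at most $z+2bn$.

\begin{lemma}\label{exists}
If $A$ is finite, $|Z|=z$ and $|\partial U|=n$, then some code in $\mathcal{K}(z,n)$ is correct.
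\end{lemma}

\begin{proof}
If $n=0$, then $U=\emptyset$ and the empty code is correct. Suppose that $n\ge1$, and let $Q_1,\dots,Q_m$ be the blocks of Lemma \ref{hull}(1). Let $k(i)$ be the first $k$ such that $B_{x_k}(T)$ meets $Q_i$. It exists because $Q_i$ meets $A$. Order the blocks so that $k(1)\le\dots\le k(m)$, and put
\[
U_k^*=\bigcup_{i:\,k(i)\le k}Q_i.
\]
These sets satisfy \eqref{correct}. Define exposed steps by means of $U_k^*$. Step $k(i)$ is exposed, since $Q_i$ is disjoint from $U^*_{k(i)-1}$. Let $j_i$ be its rank among the exposed steps, let $n_i=|\partial Q_i|$, and choose $\ell_i$ with $Q_i=Q(x_{k(i)},n_i,\ell_i)$. This defines a code of weight $n$. By induction on $k$ it produces $U_k=U_k^*$, so it is correct.

It remains to count the exposed steps. Exactly $z$ steps have $x_k\notin U$. Suppose that $k>1$, $x_k\in U$ and step $k$ is exposed. Since $x_k$ is adjacent to an earlier vertex of the exploration, the block containing $x_k$ is already part of $U^*_{k-1}$. The ball $B_{x_k}(T)$ is not contained in $U^*_{k-1}$. So $x_k$ is within distance $T$ of the inner endpoint of an edge of $\partial U^*_{k-1}\subset\partial U$. There are at most $bn$ such vertices. Thus the number of exposed steps is at most $1+z+bn\le z+2bn$.
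\end{proof}

\begin{lemma}\label{countcodes}
For all $z,n\ge0$, $\ |\mathcal{K}(z,n)|\le e^{z/T}(2e^4K_1)^n$.
\end{lemma}

\begin{proof}
Put $J=z+2bn$, $m_0=\lfloor n/v\rfloor$ and $\varepsilon=e^{-v}$. A code of weight $n$ has at most $m_0$ triples. The number of non-decreasing sequences in $\{1,\dots,J\}$ of length at most $m_0$ is
\[
\binom{J+m_0}{m_0}\le(1+\varepsilon)^{J+m_0}\varepsilon^{-m_0}\le\exp(\varepsilon z+2\varepsilon bn+m_0+vm_0)\le e^{z/T+4n}.
\]
Here we used the binomial theorem and $T\le b\le e^v$. There are at most $2^n$ choices for $(n_i)$, and then at most $K_1^n$ choices for $(\ell_i)$.
\end{proof}

\subsection{The cost of one code}

\begin{lemma}\label{cost}
For large $T$, every code $\kappa$ and all $z,n\ge0$,
\[
\PP\big(\kappa\text{ is correct},\ |Z|=z,\ |\partial U|=n\big)\le\exp\Big(-\frac{pz}{144}-\frac{pRn}{72}\Big).
\]
\end{lemma}

\begin{proof}
Let $U_k$ be the sets produced by $\kappa$. Define
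\[
N_k=\xi_{x_k}\min\big\{M,\ |\gamma_{x_k}\setminus(A_{k-1}\cup U_k)|\big\},\qquad\mu_k=\EE[N_k\mid\cF_{k-1}],
\]
with $N_k=0$ after the exploration has stopped. Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\EE[e^{-N_k/M}\mid\cF_{k-1}]\le e^{-\mu_k/(2M)}$. Therefore
\[
\mathcal{M}_k=\exp\Big(\frac1M\sum_{i=1}^k\Big(\frac{\mu_i}2-N_i\Big)\Big)
\]
is a nonnegative supermartingale with $\mathcal{M}_0=1$.

Suppose that the event in the lemma occurs, and let $k\le|A|$. By \eqref{correct}, the set $X\cap B_{x_k}(T)$ is disjoint from $A_{k-1}\cup U_k$. Hence
\[
\mu_k=p\,E_{x_k}\big[\min\{M,\ |\{S_0,\dots,S_T\}\setminus(A_{k-1}\cup U_k)|\}\big]\ge pM\,u(x_k),
\]
where $E_{x_k}$ averages over the walk only.

On the other hand, if $\xi_{x_k}=1$, then the vertices of $\gamma_{x_k}\setminus(A_{k-1}\cup U_k)$ belong to $A_k\setminus A_{k-1}$. They lie in $B_{x_k}(T)$, so by \eqref{correct} they are outside $U$. Consequently $\sum_kN_k\le|A\setminus U|=z$. By Proposition \ref{escapeprop} and the choice of $M$,
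\[
\log\mathcal{M}_{|A|}\ge\frac p2\sum_{x\in A}u(x)-\frac zM\ge\frac{p(z+Rn)}{72}-\frac{pz}{144}=\frac{pz}{144}+\frac{pRn}{72}.
\]
The lemma now follows from the maximal inequality $\PP(\sup_k\mathcal{M}_k\ge e^y)\le e^{-y}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zn}]
By Lemmas \ref{exists}, \ref{countcodes} and \ref{cost}, the probability is at most
\[
\exp\Big(-\Big(\frac p{144}-\frac1T\Big)z-\Big(\frac{pR}{72}-\log(2e^4K_1)\Big)n\Big).
\]
Since $p\ge T^{-1/10}$ and $pR\ge T^{1/20}$, both coefficients are at least $p/288$ for large $T$.
\end{proof}

\begin{proof}[Proof of \eqref{tail}]
If $N\le|A|<\infty$, then
\[
\Phi(N)\le|\partial(A\cup U)|\le\Delta|Z|+|\partial U|\le\Delta(|Z|+|\partial U|).
\]
Summing the bound of Proposition \ref{zn} over $z+n\ge\Phi(N)/\Delta$ gives
\[
\PP(N\le|A|<\infty)\le e^{-p\Phi(N)/(576\Delta)}\sum_{z,n\ge0}e^{-p(z+n)/576}\le Cp^{-2}e^{-cp\Phi(N)}.\qedhere
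\]
\end{proof}

\section{Survival of the frog model}\label{survival}

\begin{proof}[Proof of \eqref{surv}]
Let $N=\lceil\sqrt T\rceil$. By \eqref{green}, a $T$-step walk makes on average at most $gN$ visits to the first $N$ distinct vertices of its range. If $|\gamma_o|<N$, the number of these visits is $T+1$. Markov's inequality therefore gives
\[
\PP(|A|\ge N)\ge p\,\PP(|\gamma_o|\ge N)\ge p\,(1-gN/T).
\]
In both cases of \eqref{cases} we have $\Phi(N)\ge c_0T^{1/4}$. By \eqref{tail} and $p\ge T^{-1/10}$, for large $T$,
\[
\PP(|A|=\infty)\ge p\big(1-gN/T-CT^{3/10}e^{-cT^{3/20}}\big)\ge p\,(1-T^{-1/3}).
\]
This completes the proof of Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $t$ be large and $T=\lfloor t/2\rfloor$. Let $q_t$ be the probability that a frog makes at least $T$ jumps by time $t$, so that $q_t\to1$ as $t\to\infty$. Number the frogs at each vertex. Put $\xi_x=1$ if some frog from $x$ makes at least $T$ jumps, and in that case let $\gamma_x$ be the range of the first $T$ steps of the first such frog. Otherwise put $\xi_x=0$ and sample $\gamma_x$ independently. The steps of a frog are independent of its jump times. So the frog model is a $(p,T)$-model with $p=1-e^{-\lambda q_t}$.

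For fixed $\lambda$, \eqref{surv} gives $\liminf_{t\to\infty}\theta(\lambda,t)\ge1-e^{-\lambda}$. In particular $t_c(\lambda)<\infty$. Also $\theta(\lambda,t)\le1-e^{-\lambda}$, because survival requires a frog at $o$. This identifies the limit. If instead $\lambda=8t^{-1/10}$ and $t$ is large, then $p\ge\lambda q_t/2\ge2t^{-1/10}\ge T^{-1/10}$. So \eqref{surv} gives $\lambda_c(t)\le8t^{-1/10}$.

Now let $t>0$ be arbitrary. If $A$ is finite, then $\bar A$ is a solid set containing $o$, and each edge of $\partial\bar A$ has its inner endpoint in $A$. No frog from that endpoint makes its first jump across that edge by time $t$. For a fixed solid set, the numbers of such frogs are independent Poisson variables, one for each boundary edge, with means at least $\lambda(1-e^{-t})/\Delta$. By \eqref{cutsets},
\[
\PP(|A|<\infty)\le\sum_{n\ge1}K^ne^{-\lambda(1-e^{-t})n/\Delta},
\]
which is less than $1$ for large $\lambda$. Hence $\lambda_c(t)<\infty$.

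Finally, $\EE|\cR_x\setminus\{x\}|\le\lambda t$ for all $x$. By independence, the expected number of sequences of distinct vertices $o=y_0,y_1,\dots,y_k$ with $y_i\in\cR_{y_{i-1}}$ for all $i$ is at most $(\lambda t)^k$. So $\EE|A|<\infty$ when $\lambda t<1$, which gives both lower bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $a=\PP(\eta_o\ge1)$, and fix $T\ge\max\{T_0,2\}$ with $T^{-1/10}\le a/2$. Put $\xi_x=1$ if $x$ carries a frog and the first of its frogs lives for at least $T$ steps. In that case let $\gamma_x$ be the range of these $T$ steps. Otherwise put $\xi_x=0$ and sample $\gamma_x$ independently. This is a $(p,T)$-model with $p=a\rho^T$. For $2^{-1/T}\le\rho<1$ we have $p\ge T^{-1/10}$, and \eqref{surv} applies.
\end{proof}

\end{document}
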